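\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CT}{\operatorname{CT}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\C}{\mathbb{C}}

\title{Kostka--Foulkes polynomials for shifted tableaux are not positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the 2002 conjecture of Tudose and Zabrocki that the Kostka--Foulkes polynomials for shifted tableaux have nonnegative coefficients. Positivity fails for every weight having $55$ consecutive parts, hence for almost all weights, and it fails for every fixed way of moving two or more cells across a sufficiently long staircase. We also prove the conjecture for shapes with at most two rows by means of an explicit charge formula.
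\end{abstract}

\maketitle

\section{Introduction}

Kostka--Foulkes polynomials are the standard $t$-analogs of weight multiplicities for the general linear group. They give the Schur expansion of modified Hall--Littlewood functions and the local intersection cohomology of Schubert varieties in the affine Grassmannian \cite{Lus83}. Lascoux and Sch\"utzenberger \cite{LS78} proved that their coefficients are nonnegative by showing that they count semistandard Young tableaux according to a statistic called \emph{charge}.

For the queer Lie superalgebra, the role of Schur functions passes to Schur $P$- and $Q$-functions, and weight multiplicities count semistandard shifted tableaux. Much of the classical theory survives, including insertion, jeu de taquin and the Littlewood--Richardson rule. Tudose and Zabrocki \cite{TZ03} defined the corresponding Hall--Littlewood functions $G_\mu$ and Kostka--Foulkes polynomials $L_{\lambda\mu}(t)$. They conjectured that these polynomials have nonnegative coefficients and arise from a charge statistic on shifted tableaux. Jiang, Jing and Liu \cite{JJL23} later found recursions and stability properties for them. To our knowledge the conjecture has remained open. The spin Kostka polynomials of Wan and Wang \cite{WW13} are a different $t$-analog, which is positive but does not reduce to the identity matrix at $t=0$.

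Crystals offer a natural line of attack. Classical charge can be read from the crystal graph on Young tableaux \cite{LLT95}, and it is the energy function on tensor products of one-row crystals \cite{NY97}. Grantcharov, Jung, Kang, Kashiwara and Kim \cite{GJKKK14} developed queer crystals, and Assaf and Kantarc\i~O\u{g}uz \cite{AO18} and Hiroshima \cite{Hir19} realized them on shifted tableaux, extending the type A crystal of \cite{HPS17}. One might therefore expect to read a shifted charge from these graphs.

In this paper we show that no such statistic exists. The function $G_\mu$ fails to be Schur $Q$-positive whenever $55$ of the parts of $\mu$ are consecutive integers, and so it fails for almost every strict partition $\mu$. The smallest counterexample that we certify has $1540$ cells. The reason for the failure is general. If $\lambda$ is obtained by moving $m$ cells from one end of a long staircase to the other, then $L_{\lambda\mu}(t)$ is governed by an eigenvalue $\xi(t)$ of a transfer operator. Positivity would force $\log\xi$ to be convex in $\log t$ at $t=1/2$, but its second derivative there is $-m(m-1)$.

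Section~\ref{sec:young} recalls charge on Young tableaux, and Section~\ref{sec:shifted} recalls the shifted polynomials and the conjecture. In Section~\ref{sec:transfer}, we determine which families over a staircase remain positive. In Section~\ref{sec:explicit}, we give explicit counterexamples and show that positivity almost always fails. In Section~\ref{sec:two}, we prove the conjecture for shapes with at most two rows.

\section{Charge on semistandard Young tableaux}
\label{sec:young}

We follow Macdonald \cite{Mac95} for symmetric functions. Thus $e_k,h_k,p_k,s_\lambda$ are the elementary, complete, power sum and Schur functions, $\Lambda_j$ is the complex vector space of symmetric functions of degree $j$, and $\ell(\lambda)$ is the number of parts of $\lambda$. The \emph{raising operator} $R_{ij}$ adds $1$ to the $i$th entry of an index and subtracts $1$ from the $j$th. We write $\CT$ for the constant term.

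\begin{definition}
  For a partition $\nu$, the \emph{Kostka--Foulkes polynomials} $K_{\lambda\nu}(t)$ are given by
  \begin{equation}
    H_\nu \;=\; \prod_{i<j}\frac{1-R_{ij}}{1-tR_{ij}}\;h_\nu \;=\; \sum_\lambda K_{\lambda\nu}(t)\,s_\lambda .
  \end{equation}
\end{definition}

For example, $H_{(2,2,1)} = s_{(2,2,1)}+t\,s_{(3,1,1)}+(t+t^2)s_{(3,2)}+(t^2+t^3)s_{(4,1)}+t^4s_{(5)}$.

\begin{theorem}[\cite{LS78}; see {\cite[III.6]{Mac95}}]
  \label{thm:LS}
  We have $K_{\lambda\nu}(t)=\sum_T t^{\mathrm{charge}(T)}$, summed over semistandard Young tableaux $T$ of shape $\lambda$ and weight $\nu$. In particular, $K_{\lambda\nu}(t)$ has nonnegative coefficients.
\end{theorem}

\section{Kostka--Foulkes polynomials for shifted tableaux}
\label{sec:shifted}

Let $\lambda$ be a strict partition. A \emph{semistandard shifted tableau} of shape $\lambda$ fills the shifted diagram of $\lambda$ from the alphabet $1'<1<2'<2<\cdots$. Rows and columns weakly increase, no row repeats a marked letter, no column repeats an unmarked letter, and the diagonal is unmarked. The generating function of these tableaux is $P_\lambda$, and $Q_\lambda=2^{\ell(\lambda)}P_\lambda$. Set
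\[
  q(z)=\sum_{k} q_kz^k=\prod_a\frac{1+x_az}{1-x_az},
  \qquad
  \theta(z)=\frac{(1-z)(1+tz)}{(1+z)(1-tz)},
\]
and write $q_\gamma=q_{\gamma_1}q_{\gamma_2}\cdots$ for an integer vector $\gamma$.

\begin{definition}[\cite{TZ03}]
  For a strict partition $\mu$, the polynomials $L_{\lambda\mu}(t)$ are given by
  \begin{equation}
    \label{e:G}
    G_\mu \;=\; \prod_{i<j}\frac{1+tR_{ij}}{1-tR_{ij}}\;Q_\mu
    \;=\;\prod_{i<j}\theta(R_{ij})\;q_\mu
    \;=\;\sum_{\lambda \text{ strict}} L_{\lambda\mu}(t)\,Q_\lambda .
  \end{equation}
\end{definition}

We have $G_\mu=Q_\mu$ at $t=0$ and $G_\mu=q_\mu$ at $t=1$. Thus $L_{\lambda\mu}(1)$ is the number of semistandard shifted tableaux of shape $\lambda$ and weight $\mu$. For example,
\begin{equation}
  \label{e:321}
  G_{(3,2,1)}=Q_{(3,2,1)}+(2t+4t^2)\,Q_{(4,2)}+(2t^2+4t^3)\,Q_{(5,1)}+4t^4\,Q_{(6)} .
\end{equation}

\begin{conjecture}[\cite{TZ03}]
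  \label{conj:TZ}
  For strict partitions $\lambda$ and $\mu$, the polynomial $L_{\lambda\mu}(t)$ has nonnegative coefficients. Equivalently, it counts the semistandard shifted tableaux of shape $\lambda$ and weight $\mu$ according to some statistic.
\end{conjecture}

We begin with an alternating formula parallel to Lusztig's formula for $K_{\lambda\nu}(t)$. Define $A_t(\gamma)$ for $\gamma\in\mathbb{Z}^r$ by
\[
  \sum_\gamma A_t(\gamma)\,x^\gamma=\prod_{1\le i<j\le r}\frac{1+tx_i/x_j}{1-tx_i/x_j}.
\]

\begin{proposition}
  \label{prop:alt}
  Let $\mu$ be a strict partition with $r$ parts, and let $\lambda_1>\cdots>\lambda_r\ge0$. Then
  \begin{equation}
    \label{e:alt}
    L_{\lambda\mu}(t)=\sum_{w\in S_r}\sgn(w)\,A_t(w\lambda-\mu).
  \end{equation}
\end{proposition}

\begin{proof}
  By the Cauchy identity \cite[III.8]{Mac95}, the coefficient of $Q_\lambda$ in $q_\gamma$ is the coefficient of $x^\gamma$ in $P_\lambda$. Therefore $L_{\lambda\mu}(t)$ is the coefficient of $x^\mu$ in $P_\lambda(x_1,\ldots,x_r)\prod_{i<j}\theta(x_j/x_i)$. Since the $r$ entries of $\lambda$ are distinct, \cite[III.2]{Mac95} gives
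  \[
    P_\lambda(x_1,\ldots,x_r)\prod_{i<j}\frac{1-x_j/x_i}{1+x_j/x_i}=\sum_{w\in S_r}\sgn(w)\,x^{w\lambda},
  \]
  and \eqref{e:alt} follows.
\end{proof}

Let $\alpha$ and $\beta$ be partitions of the same integer $m$. For $n\ge\ell(\alpha)+\ell(\beta)$, put
\[
  [\alpha,\beta]_n=(\alpha_1,\alpha_2,\ldots,0,\ldots,0,\ldots,-\beta_2,-\beta_1)\in\mathbb{Z}^n ,
\]
and let $s_{[\alpha,\beta]_n}(x_1,\ldots,x_n)$ be the corresponding Laurent Schur polynomial.

\begin{definition}
  With $\kappa(z)=(1-z)(1+tz)/(1-tz)$ expanded in powers of $t$, set
  \begin{equation}
    \label{e:Ln}
    L_n^{\alpha,\beta}(t)=\CT\; s_{[\alpha,\beta]_n}(x_1,\ldots,x_n)\prod_{1\le i<j\le n}\kappa(x_j/x_i).
  \end{equation}
\end{definition}

\begin{proposition}
  \label{prop:run}
  Suppose that the parts $\mu_{p+1},\ldots,\mu_{p+n}$ of a strict partition $\mu$ are consecutive integers. Let $\lambda$ be obtained from $\mu$ by adding $[\alpha,\beta]_n$ to these parts. If $\lambda$ is strictly decreasing and nonnegative, then $L_{\lambda\mu}(t)=L_n^{\alpha,\beta}(t)$.
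\end{proposition}

\begin{proof}
  If $A_t(\gamma)\neq0$, then all partial sums of $\gamma$ are nonnegative. For $k\le p$ and for $k\ge p+n$, the $k$th partial sums of $\lambda$ and $\mu$ agree. As $\lambda$ is strictly decreasing, a nonzero term of \eqref{e:alt} must have $w$ preserving $\{1,\ldots,k\}$ for each such $k$. The $k$th partial sum of $w\lambda-\mu$ is then zero, so no factor $x_i/x_j$ with $i\le k<j$ contributes to $A_t(w\lambda-\mu)$.

  Thus \eqref{e:alt} reduces to the same sum for the $n$ positions $p+1,\ldots,p+n$. For these positions the bialternant formula gives $x^{-\mu}\sum_w\sgn(w)x^{w\lambda}=s_{[\alpha,\beta]_n}\prod_{i<j}(1-x_j/x_i)$, which yields \eqref{e:Ln}.
\end{proof}

In particular, every $L_n^{\alpha,\beta}(t)$ occurs in Conjecture~\ref{conj:TZ}, for instance with $\mu=(m+n,\ldots,m+1)$.

\section{Negative coefficients over long staircases}
\label{sec:transfer}

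Our first main result determines which of these families remain positive.

\begin{theorem}
  \label{thm:families}
  Let $\alpha$ and $\beta$ be partitions of $m$. If $m\le1$, then $L_n^{\alpha,\beta}(t)$ has nonnegative coefficients for all $n$. If $m\ge2$, then $L_n^{\alpha,\beta}(t)$ has a negative coefficient for all sufficiently large $n$.
\end{theorem}

A polynomial $L$ with nonnegative coefficients satisfies $|L(t)|\le L(|t|)$ for all complex $t$. We will violate this inequality on the circle $|t|=1/2$.

To compute \eqref{e:Ln} we remove one variable at a time, as in Morris's recurrence for Kostka--Foulkes polynomials \cite{Mor63}. The classical polynomials for the weights $[\alpha,\beta]_n$ were studied as $n\to\infty$ by Stanley \cite{Sta84}. Write
\[
  \kappa(z)=\exp\sum_{r\ge1}\frac{b_r z^r}{r},
  \qquad
  b_r=\begin{cases}2t^r-1 & \text{for $r$ odd,}\\ -1 & \text{for $r$ even.}\end{cases}
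\]
Take a second copy $\bar\Lambda$ of the ring of symmetric functions, with power sums $\bar p_r$, and set $V_j=\bigoplus_{i\le j}\Lambda_i\otimes\bar\Lambda_i$. We evaluate elements of $V_j$ in $n$ variables by $p_r=\sum_a x_a^r$ and $\bar p_r=\sum_a x_a^{-r}$.

\begin{definition}
  The \emph{transfer operator} $T$ acts on $V_m$ by
  \begin{equation}
    \label{e:T}
    TF=\CT_z\; F\bigl(p_r+z^r;\ \bar p_r+z^{-r}\bigr)\,\exp\sum_{r\ge1}\frac{b_rp_rz^{-r}}{r}.
  \end{equation}
\end{definition}

This is the effect of taking the constant term in $z=x_1$ in an expression of the form \eqref{e:Ln}. By Koike's formula \cite{Koi89}, $s_{[\alpha,\beta]_n}$ is the evaluation of
\[
  F_{\alpha,\beta}=\sum_\tau(-1)^{|\tau|}s_{\alpha/\tau}\,\bar s_{\beta/\tau'}\in V_m ,
\]
where $\tau'$ is the conjugate of $\tau$. Writing $\psi_0(F)$ for the constant coefficient of $F$, we obtain
\begin{equation}
  \label{e:power}
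  L_n^{\alpha,\beta}(t)=\psi_0\bigl(T^nF_{\alpha,\beta}\bigr).
\end{equation}

The operator $T$ preserves each $V_j$. On $V_j/V_{j-1}=\Lambda_j\otimes\bar\Lambda_j$ it acts on the first factor only. There it is the transpose, under the Hall pairing, of the operator $D$ on $\Lambda_j$ given by
\[
  Df=\CT_z\; f\bigl(p_r+b_rz^{-r}\bigr)\sum_{k\ge0}h_kz^k .
\]

\begin{lemma}
  \label{lem:spectrum}
  At $t=1/2$, the operator $D$ on $\Lambda_j$ has $1$ as a simple eigenvalue, with eigenvector $p_1^j$. All of its other eigenvalues have modulus less than $1$.
\end{lemma}

\begin{proof}
  At $t=1/2$ we have $b_1=0$, so $D$ commutes with multiplication by $p_1$. Also $D1=1$. Filtering $\Lambda_j$ by powers of $p_1$, it suffices to show that every eigenvalue of $D$ on $\Lambda/(p_1)$ in positive degree has modulus less than $1$.

  Let $a_r=\sqrt{-b_r}$, so that $a_1=0$ and $0<a_r\le1$ for $r\ge2$. The substitution $p_r\mapsto a_rp_r$ identifies $\Lambda/(p_1)$ with $\C[p_2,p_3,\ldots]$ and carries $D$ to
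  \[
    D'f=\CT_z\; f\bigl(p_r-a_rz^{-r}\bigr)\,\exp\sum_r\frac{a_rp_rz^r}{r}.
  \]
  The same formula with every $a_r$ replaced by $1$ defines the Bernstein operator $U$, for which $Us_\lambda=s_{(0,\lambda)}$ \cite[I.5, Ex.~29]{Mac95}. By the Jacobi--Trudi determinant, $s_{(0,\lambda)}$ is either $0$ or $\pm s_{\lambda^*}$, where $\{\lambda^*_i-i\}_{i}=\{-1\}\cup\{\lambda_i-i-1\}_{i}$. Here $\lambda^*$ determines $\lambda$, and $\lambda^*_1=\lambda_1-1$ if $\lambda$ is nonempty. Hence $U$ has norm at most $1$ for the Hall inner product and is nilpotent in each positive degree.

  Now work in $\Lambda\otimes\Lambda=\C[p_r,p'_r]$ with its Hermitian Hall inner product, and put
  \[
    y_r=a_rp_r+\sqrt{1-a_r^2}\;p_r',\qquad y_r'=-\sqrt{1-a_r^2}\;p_r+a_rp_r' .
  \]
  This rotation of generators is unitary. Let $\widetilde U$ be the operator $U$ acting in the variables $y_r$, linearly over $\C[y'_r]$. It has norm at most $1$. The orthogonal projection $\pi$ onto $\C[p_r]$ sets every $p_r'$ to zero, and so $D'f=\pi\widetilde Uf$ for $f\in\C[p_2,p_3,\ldots]$.

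  Suppose that $D'f=\xi f$ with $f\ne0$ homogeneous and $|\xi|\ge1$. Then $\|\pi\widetilde Uf\|\ge\|f\|\ge\|\widetilde Uf\|$, which forces $\widetilde Uf=\xi f$. By nilpotence, $f=\xi^{-k}\widetilde U^kf$ lies in $\C[y'_r]$ for large $k$. Thus $0=\partial f/\partial y_r=a_r\,\partial f/\partial p_r$ for all $r\ge2$, and $f$ is constant.
\end{proof}

By Lemma~\ref{lem:spectrum}, there is $\rho<1$ such that, for $t$ near $1/2$ and $j\le m$, the characteristic polynomial of $D$ on $\Lambda_j$ factors as
\[
  \bigl(y-\xi_j(t)\bigr)\,\chi_j(y).
\]
Here $\xi_j$ and the coefficients of $\chi_j$ are analytic in $t$, we have $\xi_j(1/2)=1$, and the roots of $\chi_j$ have modulus less than $\rho$. Note that $\xi_0=1$ and $\chi_0=1$.

\begin{lemma}
  \label{lem:variance}
  With $v=2t-1$, we have $\xi_j=1+jv+O(v^3)$. Consequently, for real $\vartheta\to0$,
  \begin{equation}
    \label{e:variance}
    \log\bigl|\xi_j(e^{i\vartheta}/2)\bigr|=\binom{j}{2}\vartheta^2+O(\vartheta^3).
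  \end{equation}
\end{lemma}

\begin{proof}
  Since $b_1=v$, $b_2=-1$ and $h_2=(p_1^2+p_2)/2$, we have
  \begin{align*}
    Dp_1^j&=(1+jv)\,p_1^j+\tfrac12\tbinom j2v^2(p_1^2+p_2)\,p_1^{j-2}+O(v^3),\\
    D(p_2p_1^{j-2})&=\tfrac12(p_2-p_1^2)\,p_1^{j-2}+O(v)\qquad(j\ge2).
  \end{align*}
  Therefore $f=p_1^j+\binom j2v^2p_2p_1^{j-2}$ satisfies $Df=(1+jv)f+O(v^3)$. Pair this with an analytic left eigenvector for $\xi_j$. At $v=0$ that eigenvector does not vanish on $p_1^j$, because the eigenvalue is simple. This gives the first claim. For the second, substitute $v=i\vartheta-\vartheta^2/2+O(\vartheta^3)$ into $\log\xi_j=jv-j^2v^2/2+O(v^3)$ and take real parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
  For $m=0$ the polynomial is $1$. For $m=1$ we have $F_{\alpha,\beta}=e_1\bar e_1-1$ and $T(e_1\bar e_1)=2t\,e_1\bar e_1+1$, so the polynomial is $2t+(2t)^2+\cdots+(2t)^{n-1}$.

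  Let $m\ge2$, and abbreviate $F=F_{\alpha,\beta}$ and $L_n=L_n^{\alpha,\beta}$. By the Cayley--Hamilton theorem, $(T-\xi_j)\chi_j(T)$ maps $V_j$ into $V_{j-1}$, so the product of these operators over $0\le j\le m$ annihilates $V_m$. By \eqref{e:power}, it follows that
  \begin{equation}
    \label{e:poly}
    L_n(1/2)=O(n^m).
  \end{equation}
  For $t\neq1/2$ near $1/2$, the $\xi_j$ are distinct by Lemma~\ref{lem:variance}, and so
  \begin{equation}
    \label{e:expand}
    L_n(t)=\sum_{j=0}^mc_j(t)\,\xi_j(t)^n+O(\rho^n).
  \end{equation}

  We claim that $c_m(t)\ne0$. Consider the analytic function
  \[
    c(t)=\psi_0\Bigl(\,\prod_{j=0}^{m-1}(T-\xi_j)\prod_{j=1}^m\chi_j(T)\,F\Bigr).
  \]
  The operator in this expression kills every term of \eqref{e:expand} except the one with $j=m$. Hence $c(t)=c_m(t)\prod_{j<m}(\xi_m-\xi_j)\prod_j\chi_j(\xi_m)$, and it suffices to prove that $c(1/2)\neq0$.

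  Let $\psi_j(G)$ be $(j!)^2$ times the coefficient of $p_1^j\bar p_1^{\,j}$ in $G$. At $t=1/2$, the exponential in \eqref{e:T} becomes $1$ when we set $p_r=0$ for all $r\ge2$. Hence for $G\in V_j$,
  \[
    \psi_j(TG)=\psi_j(G)
    \qquad\text{and}\qquad
    \psi_{j-1}\bigl((T-1)G\bigr)=\psi_j(G).
  \]
  Thus $(T-1)\chi_j(T)G$, which lies in $V_{j-1}$, has $\psi_{j-1}$-value $\chi_j(1)\psi_j(G)$. Applying this for $j=m,m-1,\ldots,1$ gives
  \[
    c(1/2)=\psi_m(F)\prod_{j=1}^m\chi_j(1)=f^\alpha f^\beta\prod_{j=1}^m\chi_j(1)\neq0,
  \]
  where $f^\alpha$ is the number of standard Young tableaux of shape $\alpha$. This proves the claim.

  Finally, fix $t=e^{i\vartheta}/2$ with $\vartheta\neq0$ small. By \eqref{e:variance}, we have $|\xi_m(t)|>|\xi_j(t)|$ for all $j<m$, and in particular $|\xi_m(t)|>1$. By \eqref{e:expand}, $|L_n(t)|$ grows exponentially in $n$. By \eqref{e:poly}, it exceeds $L_n(1/2)$ for all large $n$, and then $L_n$ has a negative coefficient.
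\end{proof}

\section{Negative coefficients for almost all weights}
\label{sec:explicit}

For $\alpha=\beta=(1,1)$ everything can be made explicit, without using Lemmas~\ref{lem:spectrum} and \ref{lem:variance}. Here $F_{\alpha,\beta}=W:=e_2\bar e_2-e_1\bar e_1$. Put $M_n(t)=\psi_0(T^nW)$ for $n\ge0$, so that $M_n=L_n^{(1,1),(1,1)}$ for $n\ge4$.

\begin{proposition}
  \label{prop:rec}
  We have $M_0=0$, $M_1=-1$, and
  \begin{equation}
    \label{e:rec}
    M_{n+2}=2t(1+t)\,M_{n+1}-2t^2M_n+2t^2\bigl(1+2t+\cdots+(2t)^n\bigr).
  \end{equation}
\end{proposition}

\begin{proof}
  The exponential in \eqref{e:T} is
  \[
    1+(2t-1)e_1z^{-1}+\bigl((2t^2-2t)h_2+(2t^2-2t+1)e_2\bigr)z^{-2}+\cdots .
  \]
  The substitution in \eqref{e:T} sends $e_k\mapsto e_k+ze_{k-1}$, $\bar e_k\mapsto\bar e_k+z^{-1}\bar e_{k-1}$ and $h_2\mapsto h_2+ze_1+z^2$. Write $C=e_1\bar e_1$, $X=h_2\bar e_2$ and $Y=e_2\bar e_2$. Using $e_1^2=h_2+e_2$, we find
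  \[
    TC=2tC+1,\qquad TX=2t^2X+2t^2Y+2tC,\qquad TY=(2t-1)X+2tY+C .
  \]
  Since $W=Y-C$ and $T1=1$, these give
  \[
    TW=(2t-1)(X-C)+2tY-1,
    \qquad
    T^2W-2t(1+t)\,TW+2t^2W=2t^2\,TC .
  \]
  Apply $\psi_0T^n$ to the last identity, noting that $\psi_0(T^{n+1}C)=1+2t+\cdots+(2t)^n$.
\end{proof}

For example, $M_2=-2t$ and $M_3=0$, and then
\begin{align*}
  L_{(5,4,1),(4,3,2,1)}(t)&=M_4=2t^2+8t^3+8t^4,\\
  L_{(6,5,3,1),(5,4,3,2,1)}(t)&=M_5=2t^2+8t^3+28t^4+48t^5+16t^6 .
\end{align*}

Let $\varphi=(1+\sqrt5)/2$ and $\bar\varphi=(1-\sqrt5)/2$.

\begin{theorem}
  \label{thm:55}
  The polynomial $M_n(t)$ has a negative coefficient for every $n\ge55$. For large $n$, it has a coefficient less than $-(\sqrt2\,\varphi)^n/12$.
\end{theorem}

\begin{proof}
  Induction on \eqref{e:rec} gives
  \begin{equation}
    \label{e:half}
    M_n(1/2)=n(n-3)/2 .
  \end{equation}
  Substitution into \eqref{e:rec} also shows that
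  \begin{equation}
    \label{e:closed}
    (1-2t)^2M_n=2t^2-(2t)^{n+1}+N_n,
  \end{equation}
  where $N_0=2t-2t^2$, $N_1=-1+4t-2t^2$ and $N_{n+2}=2t(1+t)N_{n+1}-2t^2N_n$.

  Take $t=\zeta/2$ with $\zeta=e^{\pi i/3}$. We use $\zeta^2=\zeta-1$, and $|a\zeta+b|^2=a^2+ab+b^2$ for real $a,b$. The characteristic roots of the recurrence for $N_n$ are
  \[
    \eta=\zeta(1+\varphi\zeta)/2
    \qquad\text{and}\qquad
    \bar\eta=\zeta(1+\bar\varphi\zeta)/2,
  \]
  where the bar denotes the exchange of $\varphi$ and $\bar\varphi$. They satisfy $|\eta|=\varphi/\sqrt2$, $|\bar\eta|<1$ and $|\eta-\bar\eta|=\sqrt5/2$. We have $N_0=(\zeta+1)/2$ and $N_1=(3\zeta-1)/2$, and
  \[
    (\eta-\bar\eta)N_n=(N_1-\bar\eta N_0)\,\eta^n-(N_1-\eta N_0)\,\bar\eta^{\,n}.
  \]
  Now $4(N_1-\bar\eta N_0)=(3+\varphi)\zeta+1-2\varphi$ has squared modulus $(10+7\varphi)+(1-7\varphi)+5=16$. The same computation with $\bar\varphi$ gives $|N_1-\eta N_0|=1$. Since $|1-\zeta|=1$, equation \eqref{e:closed} yields
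  \begin{equation}
    \label{e:lower}
    |M_n(\zeta/2)|\;\ge\;\frac2{\sqrt5}\bigl(|\eta|^n-1\bigr)-\frac32\;>\;0.89\,|\eta|^n-3 .
  \end{equation}

  We compare $0.89\,|\eta|^n$ with $n(n-3)/2+3$. Since $\varphi^{55}>3.12\cdot10^{11}$ and $2^{55/2}<1.9\cdot10^{8}$, we have $|\eta|^{55}>1640$. So at $n=55$ the first quantity exceeds $1459$, while the second is $1433$. Each further step multiplies the first by more than $1.14$ and the second by less than $1.04$. Hence $|M_n(\zeta/2)|>M_n(1/2)$ for all $n\ge55$, which proves the first statement.

  For the second, write $M_n=\sum_k u_kt^k$. Then $|M_n(\zeta/2)|\le M_n(1/2)+2\sum_{u_k<0}|u_k|2^{-k}$. By \eqref{e:half} and \eqref{e:lower}, the last sum exceeds $|\eta|^n/3$ for large $n$. Since $t^{n-1}$ divides $N_n$, equation \eqref{e:closed} shows that $u_k\ge0$ for $k<n-1$. As $\sum_{k\ge n-1}2^{-k}=2^{2-n}$, some negative $u_k$ has $|u_k|>(2|\eta|)^n/12$.
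\end{proof}

For example, Conjecture~\ref{conj:TZ} fails for
\[
  \lambda=(56,55,53,52,\ldots,4,3,1)
  \qquad\text{and}\qquad
  \mu=(55,54,\ldots,2,1).
\]
The next result shows that such failures are typical.

\begin{theorem}
  \label{thm:almost}
  If $55$ of the parts of a strict partition $\mu$ are consecutive integers, then $L_{\lambda\mu}(t)$ has a negative coefficient for some $\lambda$. Consequently there is $c>0$ such that, for large $N$, the proportion of strict partitions $\mu$ of $N$ for which $G_\mu$ is Schur $Q$-positive is at most $e^{-c\sqrt N}$.
\end{theorem}

\begin{proof}
  Choose a maximal run of $n\ge55$ consecutive parts of $\mu$, and add $(1,1,0,\ldots,0,-1,-1)$ to it. By maximality, the result $\lambda$ is strictly decreasing and nonnegative. Then $L_{\lambda\mu}=M_n$ by Proposition~\ref{prop:run}, and Theorem~\ref{thm:55} applies.

  The second statement is a standard generating function estimate. Divide the positive integers into successive blocks $I$ of length $55$. The strict partitions containing no entire block have generating function
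  \[
    \prod_I\Bigl(\prod_{k\in I}(1+x^k)-\prod_{k\in I}x^k\Bigr).
  \]
  Put $x=e^{-\epsilon}$ with $\epsilon=\pi/\sqrt{12N}$. For $k\le\sqrt N$ we have $x^k/(1+x^k)>1/4$. Also
  \[
    \sum_{k\ge1}\log(1+x^k)\le\int_0^\infty\log(1+e^{-\epsilon s})\,ds=\frac{\pi^2}{12\epsilon}.
  \]
  So the number of such partitions of $N$ is at most
  \[
    x^{-N}e^{\pi^2/(12\epsilon)}\,(1-4^{-55})^{\lfloor\sqrt N/55\rfloor}
    =e^{\pi\sqrt{N/3}}\,(1-4^{-55})^{\lfloor\sqrt N/55\rfloor}.
  \]
  The number of all strict partitions of $N$ is $e^{(1+o(1))\pi\sqrt{N/3}}$ \cite{HR18}, and the result follows.
\end{proof}

Each connected component of a tensor product of the queer crystals $B(k)$ on one-row shifted tableaux has character $P_\lambda$ for some $\lambda$ \cite{GJKKK14,AO18}. Hence Theorem~\ref{thm:almost} excludes an energy function as well as a charge.

\begin{corollary}
  Let $\mu$ have $r$ parts, $55$ of which are consecutive integers. No statistic on semistandard shifted tableaux of weight $\mu$ generates the polynomials $L_{\lambda\mu}(t)$. In $r$ or more variables, no integer function $d$ on $B(\mu_1)\otimes\cdots\otimes B(\mu_r)$ that is constant on connected components satisfies $\sum_b t^{d(b)}x^{\wt(b)}=2^{-r}G_\mu$.
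\end{corollary}

\section{Charge on shifted tableaux with two rows}
\label{sec:two}

The shapes in our counterexamples have many rows. For shapes with at most two rows the conjecture is true, and the required statistic can be built from classical charge.

\begin{definition}
  Let $\mu$ be a strict partition with $r$ parts, and let $S\subseteq\{2,\ldots,r\}$, where we require $r\notin S$ if $\mu_r=1$. Let $\gamma(S)$ be obtained from $\mu$ by subtracting $1$ from $\mu_1$ and $2$ from $\mu_i$ for each $i\in S$. Let $\nu(S)$ be the decreasing rearrangement of $\gamma(S)$, and put
  \[
    d(S)=\sum_{i\in S}(i-1)+\#\{\,i<r \mid \gamma(S)_i<\gamma(S)_{i+1}\}.
  \]
\end{definition}

\begin{theorem}
  \label{thm:two}
  For $\lambda=(a,b)$ with $a>b\ge0$, and for every strict partition $\mu$ with $r$ parts,
  \begin{equation}
    \label{e:two}
    L_{\lambda\mu}(t)=2^{\,r-\ell(\lambda)}\sum_{S:\ |S|\le b}t^{d(S)}\,K_{(a-1-|S|,\;b-|S|),\;\nu(S)}(t).
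  \end{equation}
  In particular, $L_{\lambda\mu}(t)$ has nonnegative coefficients.
\end{theorem}

\begin{proof}
  We work in two variables. For symmetric $f$, define
  \[
    B_kf=\frac{x_1^{k+1}f(tx_1,x_2)-x_2^{k+1}f(x_1,tx_2)}{x_1-x_2}.
  \]
  We first recall why these operators create $G_\mu$ and $H_\nu$. By \eqref{e:G}, $G_\mu$ is the coefficient of $z^\mu$ in $\prod_iq(z_i)\prod_{i<j}\theta(z_j/z_i)$. For small $t,x_1,x_2$, write this coefficient as an integral over circles $|z_1|>\cdots>|z_r|$, and move the $z_1$ contour to infinity. The only poles crossed are $1/x_1$ and $1/x_2$. The first contributes
  \[
    2x_1^{\mu_1}\,\frac{x_1+x_2}{x_1-x_2}\,\prod_{j>1}\theta(x_1z_j),
  \]
  and multiplying $q(z_j)$ by $\theta(x_1z_j)$ replaces $x_1$ by $tx_1$. The second pole is symmetric. Thus $G_\mu=2e_1B_{\mu_1-1}G_{(\mu_2,\ldots,\mu_r)}$. The same argument with $\sum_k h_kz^k$ and $(1-z)/(1-tz)$ in place of $q$ and $\theta$ gives $H_\nu=B_{\nu_1}\cdots B_{\nu_r}1$.

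  The operators satisfy
  \[
    e_1B_{k-1}=B_k+e_2B_{k-2},\qquad B_ke_2=t\,e_2B_k,\qquad B_{-1}1=0,\qquad B_kB_{k+1}=t\,B_{k+1}B_k .
  \]
  The first three are immediate. The last follows by comparing the coefficients of $f(t^2x_1,x_2)$, $f(tx_1,tx_2)$ and $f(x_1,t^2x_2)$ on the two sides. Applying the first relation to every factor of $G_\mu$ except the outermost one, we obtain
  \[
    G_\mu=2^re_1\sum_St^{\sum_{i\in S}(i-1)}\,e_2^{|S|}\,B_{\gamma(S)_1}\cdots B_{\gamma(S)_r}1 .
  \]

  Since $\mu$ is strict, $\gamma(S)_i<\gamma(S)_j$ with $i<j$ is possible only if $j=i+1$, $i\in S$, $j\notin S$ and $\gamma(S)_j=\gamma(S)_i+1$. These pairs are disjoint, and exchanging each of them sorts $\gamma(S)$. By the last relation,
  \[
    G_\mu=2^re_1\sum_St^{d(S)}e_2^{|S|}H_{\nu(S)}.
  \]
  In two variables $Q_{(a,b)}=2^{\ell(\lambda)}e_1s_{(a-1,b)}$, while $Q_\lambda=0$ for $\ell(\lambda)>2$. Comparing coefficients gives \eqref{e:two}, and positivity follows from Theorem~\ref{thm:LS}.
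\end{proof}

For example, when $\mu=(3,2,1)$ the sets $S=\varnothing$ and $S=\{2\}$ give
\[
  L_{(4,2),\mu}(t)=2\bigl(K_{(3,2),(2,2,1)}(t)+t^2K_{(2,1),(2,1)}(t)\bigr)=2t+4t^2,
\]
in agreement with \eqref{e:321}.

We do not claim that $55$ is the shortest run that forces a negative coefficient. Our methods also leave open whether $L_{\lambda\mu}(t)$ is positive when $\lambda$ has three rows, and whether $G_\mu$ is Schur $Q$-positive when the parts of $\mu$ differ by at least two.

\end{document}
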